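\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Pk}{\mathcal P_k}
\newcommand{\ts}{\otimes}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\Eh}{\widehat E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\title{Nakano-positivity for ample vector bundles by a sum of squares}
\author{Claude}
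\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be a vector bundle of rank $r$ and $F$ a line bundle such that
$S^{r+k}E\ts\det E^*\ts F$ is ample. The main theorem of a paper of Liu, Sun
and Yang states that $S^kE\ts F$ is Nakano-positive and dual-Nakano-positive.
We give a short proof of the first assertion in full generality, by an
integration by parts on $\C^r$. We do not obtain the second assertion in full
generality, and we explain why its original proof fails. We prove it over
abelian varieties, over toric varieties and in some further cases. The vanishing
theorems that follow from the two assertions are proved over every base.
\end{abstract}

\section{Introduction}

There are three standard ways for a Hermitian vector bundle to be positively
curved: Griffiths-positivity, and the stronger conditions of Nakano-positivity
and dual-Nakano-positivity. Each implies ampleness in the sense of Hartshorne
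\cite{Har}. Griffiths \cite{G} asked whether every ample bundle has a
Griffiths-positive metric, and Du and Xie \cite{DX} have recently given a
counterexample. A twist by the determinant improves matters. The bundle
$E\ts\det E$ is Nakano-positive when $E$ is Griffiths-positive, by Demailly and
Skoda \cite{DS}, and even when $E$ is only ample, by Berndtsson \cite{B09}.

Throughout, $S$ is a compact K\"ahler manifold of dimension $n$, carrying a
holomorphic vector bundle $E$ of rank $r$ and a line bundle $F$. We fix an integer
$k\geq0$ and put
\[
 m=r+k,\qquad G=\det E^*\ts F,\qquad \Eh=S^mE\ts G,\qquad V=S^kE\ts F .
\]
The main theorem of Liu, Sun and Yang \cite[Theorem 1.1]{LSY} is the statement
\begin{equation}\tag{$*$}
 \text{if $\Eh$ is ample, then $V$ is Nakano-positive and dual-Nakano-positive.}
\end{equation}
Our aim is a simpler proof of $(*)$. We reach it for the first conclusion and
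fall short for the second. The results are as follows.

\begin{theorem}\label{main}
If $\Eh$ is ample, then $V$ is Nakano-positive.
\end{theorem}

\noindent
This is a case of Berndtsson's theorem on direct images \cite{B09}. The proof in
\cite{LSY} works on $\PP(E^*)$. It uses K\"ahler metrics on the fibers, their
Ricci curvature, H\"ormander's existence theorem and a block matrix inversion.
The other proofs known to us use $L^2$ existence theorems or Hodge theory on the
fibers \cite{B09,DNWZ}. None of these tools is needed here. We integrate over the
vector spaces $E_z^*$ against $e^{-\Phi}$, where $\Phi$ is a sum of squared
moduli of polynomials. One identity, \eqref{sos}, then exhibits the curvature as
a limit of sums of squares. The only result we use from the theory of
differential equations is Weyl's lemma.

The metric and its curvature formula are Berndtsson's, in homogeneous
coordinates. The idea of replacing H\"ormander's theorem by the integration by
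parts behind it occurs in work on the complex Pr\'ekopa theorem \cite{CE,B06}.
Lemma \ref{density} is the complex form of a known density argument; see
\cite{CFM}. Our contribution to Theorem \ref{main} is to combine these ideas so
that the K\"ahler geometry drops out.

The second conclusion of $(*)$ is in a different position. Its proof in
\cite{LSY} rests on a step that is not justified there, and that contradicts a
recent theorem of Liu and Wan \cite{LW}. Nor can one simply use the $L^2$ metric:
Example \ref{example} shows that it need not be dual-Nakano-semipositive. Both
points are treated in Section \ref{comparison}. \emph{We know neither a proof of
the second conclusion of $(*)$ in general nor a counterexample to it.} We prove
the following cases.

\begin{theorem}\label{dual}
Suppose that $\Eh$ is ample. Then $V$ is dual-Nakano-positive if one of the
following conditions holds.
\begin{enumerate}
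\item $S$ is an abelian variety or a smooth projective toric variety.
\item $\Eh\ts K_S^{-1}\ts A^{-n-1}$ is ample for some very ample line bundle $A$.
\item There are Hermitian metrics on $E$ and $F$ that induce a Griffiths-positive
metric on $\Eh$.
\item $n=1$, or $r=1$, or $k=0$.
\end{enumerate}
\end{theorem}

\noindent
Case (1) covers the bundles of \cite{DX} and \cite{LW}, which live on an abelian
surface and on Hirzebruch surfaces. Its strategy is to pull back by a self-map,
generate by sections and push the metric down. To our knowledge this goes back
to Mourougane \cite{Mou}, who used it for Griffiths-positivity. Case (3) is the
one in which the argument of \cite{LSY} is valid, and our proof of it is theirs
in other coordinates.

The cohomological consequences of $(*)$ require no extra hypothesis.

\begin{theorem}\label{vanishing}
If $\Eh$ is ample, then $H^{n,q}(S,V)=H^{q,n}(S,V)=0$ for all $q\geq1$.
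\end{theorem}

\section{Background material}

Let $(N,h)$ be a Hermitian holomorphic vector bundle. Choose local coordinates
$z^1,\dots,z^n$ and a holomorphic frame. For sections $u,v$ that are constant in
this frame, the curvature is
\begin{equation}\label{def}
 R_{i\bar j}(u,v)=-\p_i\p_{\bar j}h(u,v)
 +\sum_\gamma \p_ih(u,e_\gamma)\,\ol{\p_jh(v,e_\gamma)} ,
\end{equation}
where the $e_\gamma$ are constant sections forming an orthonormal basis at the
point considered. Replacing $h$ by $e^{-\psi}h$ replaces $R_{i\bar j}$ by
$e^{-\psi}(R_{i\bar j}+\psi_{i\bar j}h)$.

\begin{definition}
The metric $h$ is \emph{Nakano-positive}, respectively
\emph{dual-Nakano-positive}, if
\[
 \sum_{i,j}R_{i\bar j}(u^i,u^j)>0,\qquad\text{respectively}\qquad
 \sum_{i,j}R_{i\bar j}(u^j,u^i)>0,
\]
for all vectors $u^1,\dots,u^n$ in one fiber, not all zero. It is
\emph{Griffiths-positive} if the first inequality holds whenever the $u^i$ span
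a line. A bundle has one of these properties if some smooth metric on it does.
\end{definition}

Dual-Nakano-positivity of $h$ is the same as Nakano-negativity of the dual metric.
For a real $(1,1)$-form $\omega$, we write $R\geq\omega\ts h$ to mean
$\sum R_{i\bar j}(u^i,u^j)\geq\sum\omega_{i\bar j}h(u^i,u^j)$ for all $(u^i)$.
Such inequalities are preserved by holomorphic pull-back.

A bundle $N$ is \emph{ample} if $\OO_{\PP(N^*)}(1)$ has a metric of positive
curvature, where $\PP$ denotes the space of lines. The base is then projective,
since a power of this curvature form integrates over the fibers to a Hodge form.
We may therefore fix a very ample line bundle $A$ on $S$, with a metric
$e^{-\psi}$ such that $\omega=\ddb\psi>0$. We write
$H^{p,q}(S,N)=H^q(S,\Omega_S^p\ts N)$.

The proof of Theorem \ref{main} uses two classical facts.
\begin{itemize}
\item[(a)] If $N$ is ample, then $S^\ell N\ts A^{-1}$ is globally generated for
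all large $\ell$ \cite{Har}.
\item[(b)] (Weyl's lemma.) A distribution annihilated by an elliptic operator
with smooth coefficients is a smooth function.
\end{itemize}
For Theorems \ref{dual} and \ref{vanishing} we also use the following; see
\cite{D,L} and \cite{Bott}.
\begin{itemize}
\item[(c)] The form $\sum R_{i\bar j}(u^i,u^j)$ of a holomorphic subbundle, with
the induced metric, is at most that of the ambient bundle.
\item[(d)] (Nakano.) If $N$ is Nakano-positive, then $H^{n,q}(S,N)=0$ for $q\geq1$.
\item[(e)] (Mumford.) If $H^q(S,N\ts A^{-q})=0$ for all $q\geq1$, then $N$ is
globally generated.
\item[(f)] (Akizuki--Nakano.) If $L$ is an ample line bundle on a projective
manifold $X$, then $H^{p,q}(X,L)=0$ for $p+q>\dim X$.
\item[(g)] (Bott.) $H^{p,q}(\PP^{r-1},\OO(m))=0$ for all $p\geq0$, $q\geq1$ and $m\geq1$.
\end{itemize}

\section{Curvature formulas}

Let $U\subset\C^n$ be open, and let $\Pk$ be the space of homogeneous polynomials
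of degree $k$ in $W=(W_1,\dots,W_r)$. Let $\Phi$ be a positive smooth function on
$U\times(\C^r\setminus\{0\})$ such that, for some $d>0$,
\[
 \Phi(z,\lambda W)=|\lambda|^{2d}\,\Phi(z,W)\qquad(\lambda\in\C^*).
\]
Write $|dW|^2$ for Lebesgue measure divided by $\pi^r$. For each $z\in U$ put
\begin{equation}\label{product}
 \la u,v\ra=\int_{\C^r}u\,\bar v\,e^{-\Phi(z,W)}\,|dW|^2 .
\end{equation}
Restricted to $\Pk$, this is a Hermitian metric $f$ on the trivial bundle
$U\times\Pk$. We may differentiate under the integral sign, since by homogeneity
each $z$-derivative of $\Phi$ is $O(\Phi)$, locally uniformly in $z$. Let $Q$ be
the orthogonal projection of $L^2(e^{-\Phi})$ onto $\Pk^\perp$.

\begin{lemma}[cf.\ \cite{B09}]
The curvature of $f$ is
\begin{equation}\label{curv}
 R_{i\bar j}(u,v)=\la\Phi_{i\bar j}u,v\ra-\la Q(\Phi_iu),Q(\Phi_jv)\ra
 \qquad(u,v\in\Pk).
\end{equation}
\end{lemma}

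\begin{proof}
We have $\p_if(u,v)=-\la\Phi_iu,v\ra$ and
$-\p_i\p_{\bar j}f(u,v)=\la\Phi_{i\bar j}u,v\ra-\la\Phi_iu,\Phi_jv\ra$.
By the first equality, the sum in \eqref{def} is
$\la(1-Q)(\Phi_iu),(1-Q)(\Phi_jv)\ra$. Adding gives \eqref{curv}.
\end{proof}

Now let $\Eh$ be ample. By (a), for some $\ell\geq1$ the quotient
$S^{m\ell}E\ts G^\ell\ts A^{-1}$ of $S^\ell\Eh\ts A^{-1}$ is generated by finitely
many global sections $\sigma_\nu$. Choose local holomorphic frames $e$ of $G$ and
$a$ of $A$, with $|a|^2=e^{-\psi}$. A local frame of $E$ gives linear coordinates
$W$ on the fibers of $E^*$. Each $\sigma_\nu$ becomes a holomorphic function of
$(z,W)$, homogeneous of degree $m\ell$ in $W$, and these functions have no common
zero with $W\neq0$. Set
\begin{equation}\label{weight}
 \Phi=\sum_\nu|\sigma_\nu|^2 .
\end{equation}
Since $V=S^kE\ts\det E\ts G$, a vector of $V_z$ can be written as
$u\,dW_1\wedge\dots\wedge dW_r\ts e$ with $u\in\Pk$. Thus $f$ is a local metric
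on $V$.

\begin{lemma}\label{glue}
The local metrics $e^{-\psi/\ell}f$ define a global Hermitian metric on $V$.
\end{lemma}

\begin{proof}
The frame of $E$ does not matter, since \eqref{product} is a constant times the
weighted integral of an $r$-form on $E_z^*$ against the conjugate of another.
For $t>0$, dilating $W$ shows that replacing $\Phi$ by $t\Phi$ multiplies $f$ by
$t^{-(k+r)/(m\ell)}=t^{-1/\ell}$. Now replace $(e,a)$ by $(\lambda e,\kappa a)$.
Then $u\bar v$ is multiplied by $|\lambda|^{-2}$, the factor $e^{-\psi/\ell}$ by
$|\kappa|^{2/\ell}$, and $\Phi$ by $t=|\kappa|^2|\lambda|^{-2\ell}$. The total
factor is $|\lambda|^{-2}|\kappa|^{2/\ell}t^{-1/\ell}=1$.
\end{proof}

\section{Positivity of Hermitian metrics}

\subsection{Nakano-positivity}

Take $\Phi$ as in \eqref{weight}; it is smooth also at $W=0$. Fix $z$, and let the
subscripts $\alpha,\beta$ denote derivatives in $W$. The formal adjoint of
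$\p_{\bar\alpha}$ for \eqref{product} is $\delta_\alpha=\Phi_\alpha-\p_\alpha$,
and $[\p_{\bar\beta},\delta_\alpha]=\Phi_{\alpha\bar\beta}$. Put
$\Box\varphi=\sum_\alpha\delta_\alpha\varphi_{\bar\alpha}$. For
$\varphi\in C_c^\infty(\C^r)$, integration by parts gives
\begin{equation}\label{parts}
 \|\Box\varphi\|^2
 =\sum_{\alpha,\beta}\la\p_{\bar\beta}\delta_\alpha\varphi_{\bar\alpha},\varphi_{\bar\beta}\ra
 =\sum_{\alpha,\beta}\la\Phi_{\alpha\bar\beta}\varphi_{\bar\alpha},\varphi_{\bar\beta}\ra
 +\sum_{\alpha,\beta}\|\varphi_{\bar\alpha\bar\beta}\|^2 .
\end{equation}

\begin{lemma}\label{density}
If $g\in L^2(e^{-\Phi})$ is orthogonal to $\Box\,C_c^\infty(\C^r)$, then $g$ is
holomorphic.
\end{lemma}

\begin{proof}
The operator $\Box$ is elliptic and formally self-adjoint, so $g$ is smooth by
(b). For real $\chi\in C_c^\infty(\C^r)$ we then have
\[
 0=\re\la g,\Box(\chi^2g)\ra
 =\sum_\alpha\big(\|(\chi g)_{\bar\alpha}\|^2-\|\chi_{\bar\alpha}g\|^2\big).
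\]
Take $\chi=1$ on the ball of radius $\rho$, with $|d\chi|\leq C/\rho$. Letting
$\rho\to\infty$ gives $g_{\bar\alpha}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u^1,\dots,u^n\in\Pk$ and put $P=Q(\sum_i\Phi_iu^i)$. By \eqref{curv},
\begin{equation}\label{form}
 \sum_{i,j}R_{i\bar j}(u^i,u^j)=\sum_{i,j}\la\Phi_{i\bar j}u^i,u^j\ra-\|P\|^2 .
\end{equation}
Let $\varphi\in C_c^\infty(\C^r)$. Since $P-\sum_i\Phi_iu^i$ is holomorphic in $W$,
\begin{equation}\label{cross}
 \la P,\Box\varphi\ra=\sum_{i,\beta}\la\Phi_{i\bar\beta}u^i,\varphi_{\bar\beta}\ra .
\end{equation}
Consider the vector field
$Z=\sum_iu^i\p_i-\sum_\alpha\varphi_{\bar\alpha}\p_\alpha$. By \eqref{weight},
\[
 \sum_\nu|Z\sigma_\nu|^2=\sum_{i,j}\Phi_{i\bar j}u^i\ol{u^j}
 -2\re\sum_{i,\beta}\Phi_{i\bar\beta}u^i\ol{\varphi_{\bar\beta}}
 +\sum_{\alpha,\beta}\Phi_{\alpha\bar\beta}\varphi_{\bar\alpha}\ol{\varphi_{\bar\beta}} .
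\]
Integrate this against $e^{-\Phi}$, and use \eqref{form}, \eqref{cross} and
\eqref{parts} for the three terms. The result is
\begin{equation}\label{sos}
 \sum_{i,j}R_{i\bar j}(u^i,u^j)+\|P-\Box\varphi\|^2
 =\sum_\nu\|Z\sigma_\nu\|^2+\sum_{\alpha,\beta}\|\varphi_{\bar\alpha\bar\beta}\|^2 .
\end{equation}

We claim that $\|P-\Box\varphi\|$ can be made arbitrarily small. By Lemma
\ref{density}, it suffices to show that $P$ is orthogonal to every holomorphic
$g\in L^2(e^{-\Phi})$. For $|\lambda|=1$, the rotation $W\mapsto\lambda W$
preserves $\Phi$ and multiplies $P$ by $\lambda^k$. Averaging over $\lambda$ gives
$\la P,g\ra=\la P,g_k\ra$, where $g_k\in\Pk$ is the term of degree $k$ in the
Taylor series of $g$. This vanishes because $P\in\Pk^\perp$.

Hence \eqref{sos} shows that $f$ is Nakano-semipositive. Since $\ddb\psi>0$, the
metric $e^{-\psi/\ell}f$ of Lemma \ref{glue} is Nakano-positive.
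\end{proof}

\subsection{Dual-Nakano-positivity}

Let $N$ be a vector bundle on $S$. Let $B_\nu$ be finitely many line bundles with
smooth metrics $e^{-\varphi_\nu}$, and let $t_\nu:B_\nu\to N$ be holomorphic maps
whose images span every fiber. Then $N^*$ is a subbundle of $\bigoplus B_\nu^*$,
with induced metric $h(w,w)=\sum_\nu e^{\varphi_\nu}|t_\nu(w)|^2$. By (c),
\begin{equation}\label{sub}
 -\sum_{i,j}R^h_{i\bar j}(w^i,w^j)\geq
 \sum_{\nu,i,j}e^{\varphi_\nu}(\varphi_\nu)_{i\bar j}\,t_\nu(w^i)\,\ol{t_\nu(w^j)} .
\end{equation}

\begin{lemma}\label{generate}
If $N\ts K_S^{-1}\ts A^{-n-1}$ is Nakano-positive, then $N\ts A^{-1}$ is globally
generated and $N$ is dual-Nakano-positive.
\end{lemma}

\begin{proof}
For $1\leq q\leq n$ the bundle $N\ts K_S^{-1}\ts A^{-q-1}$ is Nakano-positive, so
$H^q(S,N\ts A^{-q-1})=0$ by (d). Now apply (e), and then \eqref{sub} with all
$B_\nu=A$.
\end{proof}

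\begin{theorem}\label{selfmap}
On an abelian variety or a smooth projective toric variety, every Nakano-positive
bundle $N$ is also dual-Nakano-positive.
\end{theorem}

\begin{proof}
Let $\mu:S\to S$ be multiplication by a positive integer $p$ in the abelian case,
and the extension of the map $x\mapsto x^p$ of the open torus in the toric case.
Then $[\mu^*\omega]=c_p[\omega]$, with $c_p=p^2$ or $c_p=p$ respectively. Choose a
metric $H$ on $N$ and $\eps>0$ with $R\geq\eps\omega\ts H$. By the
$\p\bar\p$-lemma, a conformal multiple $H'$ of $\mu^*H$ has curvature at least
$\eps c_p\,\omega\ts H'$. Fix $p$ so large that Lemma \ref{generate} applies to
$\mu^*N$.

\emph{The abelian case.} The lemma gives a Nakano-negative metric on $\mu^*N^*$.
Since $\mu$ is unramified, its sum over the sheets of $\mu$ is a smooth metric on
$N^*$. Locally this metric is induced by the diagonal embedding in a direct sum
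of Nakano-negative bundles. It is therefore Nakano-negative, by (c).

\emph{The toric case.} Write $A=\OO(D)$ with $D$ supported on the toric boundary.
Every boundary component $D'$ satisfies $\mu^*D'=pD'$. Decompose a section of
$\mu^*N\ts\OO(-D)$ under the group of $p$-torsion points of the torus, as in
\cite{T}. Each term has the form $\chi\cdot\mu^*t$, where $\chi$ is a monomial and
$t$ is a rational section of $N$, regular on the torus. Comparing orders along
the boundary shows that $t$ is a section of $N\ts B^{-1}$, where
\[
 B=\OO\big(\lceil (D-\dv\chi)/p\rceil\big).
\]
The monomial $\chi$ is then a holomorphic section $\tau$ of $B^p\ts A^{-1}$. Its
zero set is a union of boundary components, so $\tau(y)=0$ if and only if
$\tau(\mu(y))=0$. Since $\mu^*N\ts A^{-1}$ is globally generated, we obtain
finitely many pairs
\[
 t_\nu:B_\nu\to N,\qquad \tau_\nu\in H^0(S,B_\nu^p\ts A^{-1}),
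\]
such that each fiber $N_z$ is spanned by those $t_\nu$ with $\tau_\nu(z)\neq0$.

Fix smooth metrics $e^{-\beta_\nu}$ on $B_\nu^p$ and $C>0$ with
$\ddb\beta_\nu\geq(1-C)\omega$. For $\delta>0$ define smooth metrics
$e^{-\varphi_\nu}$ on $B_\nu$, and functions $\theta_\nu$ with values in $(0,1]$, by
\[
 e^{p\varphi_\nu}=|\tau_\nu|^2e^\psi+\delta e^{\beta_\nu},\qquad
 \theta_\nu=\delta e^{\beta_\nu-p\varphi_\nu}.
\]
By convexity of $\log(e^x+e^y)$,
\[
 p\,\ddb\varphi_\nu\geq(1-\theta_\nu)\,\omega+\theta_\nu\,\ddb\beta_\nu
 \geq(1-C\theta_\nu)\,\omega
\]
where $\tau_\nu\neq0$, and hence everywhere by continuity. Moreover
$\theta_\nu e^{\varphi_\nu}\leq\theta_\nu^{1/p}e^{\varphi_\nu}
=\delta^{1/p}e^{\beta_\nu/p}$. So for the metric
$h_\delta=\sum e^{\varphi_\nu}|t_\nu|^2$ on $N^*$, inequality \eqref{sub} gives
\[
 -p\,R^{h_\delta}\geq\omega\ts\big(h_0-C\delta^{1/p}h'\big),
\]
where
\[
 h_0=\sum_\nu(|\tau_\nu|^2e^\psi)^{1/p}|t_\nu|^2,\qquad
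 h'=\sum_\nu e^{\beta_\nu/p}|t_\nu|^2 .
\]
These two forms are continuous and independent of $\delta$, and $h_0$ is positive
definite by the spanning property. As $S$ is compact, $h_\delta$ is
Nakano-negative for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
(1) Combine Theorems \ref{main} and \ref{selfmap}.

(2) Apply Theorem \ref{main} with $F\ts K_S^{-1}\ts A^{-n-1}$ in place of $F$,
and then Lemma \ref{generate}.

(3) Let $\Phi(z,W)$ be the squared norm of $W^m\ts e^*\in\Eh_z^*$. The proof of
Lemma \ref{glue}, with $\ell=1$ and without $A$, shows that $f$ is a global metric
on $V$. Choose frames of $E$ and $G$ that are normal at a given point. At that
point $\Phi_i=0$, and the matrix $(\Phi_{i\bar j})$ is positive definite for
$W\neq0$ because $\Eh^*$ is Griffiths-negative. By \eqref{curv},
\[
 \sum_{i,j}R_{i\bar j}(u^j,u^i)
 =\int_{\C^r}\sum_{i,j}\Phi_{i\bar j}\,\ol{u^i}\,u^j\,e^{-\Phi}\,|dW|^2>0
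\]
unless all $u^i$ vanish.

(4) Here $S$ is a curve or $V$ is a line bundle. The two notions of positivity
then agree, and Theorem \ref{main} applies.
\end{proof}

\subsection{Applications}

\begin{corollary}
Let $E$ be ample.
\begin{enumerate}
\item For every $k\geq0$, the bundle $S^kE\ts\det E$ is Nakano-positive. It is
dual-Nakano-positive if $S$ is abelian or toric, or if $E$ is Griffiths-positive.
\item For every line bundle $F$ and all large $k$, the bundle $S^kE\ts F$ has both
properties.
\end{enumerate}
\end{corollary}

\begin{proof}
The bundle $S^mE$ is ample for every $m\geq1$, and its tensor product with a fixed
line bundle is ample for large $m$ \cite{Har}. Apply Theorems \ref{main} and
\ref{dual}.
\end{proof}

\section{Vanishing theorems}

For the groups $H^{q,n}$ we avoid metrics on $V$. We use instead the standard
method of pushing forward the Akizuki--Nakano theorem from a projective bundle;
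compare \cite{M}.

\begin{proof}[Proof of Theorem \ref{vanishing}]
The vanishing of $H^{n,q}(S,V)$ follows from Theorem \ref{main} and (d).

Let $\pi:X=\PP(E^*)\to S$ be the projection and put $L=\OO_X(m)\ts\pi^*G$. This
line bundle is ample, being the restriction of $\OO_{\PP(\Eh^*)}(1)$ under the
Veronese embedding. Since $K_{X/S}=\OO_X(-r)\ts\pi^*\det E$, we have
$\pi_*(K_{X/S}\ts L)=V$.

The bundle $\mathcal F=\Omega_X^{q+r-1}\ts L$ has a filtration with graded pieces
\[
 \pi^*\Omega_S^{q+j}\ts\Omega_{X/S}^{r-1-j}\ts L\qquad(0\leq j\leq r-1),
\]
and the piece with $j=0$ is a quotient of $\mathcal F$. By (g), no piece has
higher direct images. Therefore $\pi_*\mathcal F\to\Omega_S^q\ts V$ is surjective
and $H^n(S,\pi_*\mathcal F)=H^n(X,\mathcal F)$. The last group vanishes by (f),
because $(q+r-1)+n>\dim X$. Finally, $H^n(S,\cdot)$ is right exact on coherent
sheaves, so $H^n(S,\Omega_S^q\ts V)=0$.
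\end{proof}

\section{Comparison of Nakano-positive and dual-Nakano-positive metrics}
\label{comparison}

This section explains why two natural arguments do not prove the second
conclusion of $(*)$. Nothing above depends on it.

\begin{remark}
The proof of dual-Nakano-positivity in \cite[Theorem 4.9]{LSY} relies on Theorem
4.8 of that paper. There one takes $E$ ample and a Griffiths-positive metric on a
large power $S^\ell E$, and forms the Finsler metric
$\Psi(v)=|v^\ell|^{2/\ell}$ on $E$. The claim is that, near each point of $S$,
there is a holomorphic frame of $E$ in which $(\p_i\p_{\bar j}\log\Psi)$ is
negative definite along the whole fiber over that point. The supporting
computation, Proposition 4.7 there, takes place in a normal frame of $S^\ell E$.
But this matrix depends on the frame, and a normal frame of $S^\ell E$ need not
come from any frame of $E$.

No other choice of frame repairs the step. The metric $\Psi$ is smooth and
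strongly pseudoconvex on the fibers, because the Veronese map is an embedding.
Up to a positive factor, its Kobayashi curvature in a direction $\zeta$ is minus
the minimum of the Levi form of $\Psi$ over all lifts of $\zeta$ to the total
space of $E$. On the lift $(\zeta,-(\p_\zeta\log\Psi)v)$, the Levi form equals
$\Psi\,\p_\zeta\p_{\bar\zeta}\log\Psi$. The claim would thus give every ample
bundle a smooth strongly pseudoconvex Finsler metric of positive Kobayashi
curvature. Liu and Wan \cite[Theorem 1.1]{LW} construct ample bundles of rank two
that have no such metric.
\end{remark}

\begin{example}\label{example}
Let $n=r=2$ and $k=1$. Put $g=W_1^2\,\ol{W}_2^{\,3}/|W|^2$ and
$a_i=\p g/\p\ol W_i$ for $i=1,2$. For $\eps>0$ and small $z$, define
\[
 \Phi=(1+\eps|z|^2)|W|^2+2\re\sum_iz^ia_i
 +\sum_\alpha\Big|\sum_iz^i\,\p_{\bar\alpha}a_i\Big|^2 .
\]
Since $g(\lambda W)=\lambda\bar\lambda^2g(W)$, we have
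$\Phi(z,\lambda W)=|\lambda|^2\Phi(z,W)$. At $z=0$, the Levi form of $\Phi$ on a
vector $(\zeta,\eta)$ is
\[
 \sum_\alpha\Big|\eta^\alpha+\sum_i\zeta^i\p_{\bar\alpha}a_i\Big|^2
 +\eps|\zeta|^2|W|^2 ,
\]
which is positive definite. So $1/\Phi$ is a positively curved metric on $\OO(1)$
over $U\times\PP^1$, for a small ball $U$. Integrating \eqref{product} along
complex lines shows that $f$ is a constant multiple of the usual $L^2$ metric on
$H^0(\PP^1,K_{\PP^1}\ts\OO(3))$.

We evaluate the dual Nakano form at $z=0$ on $u^i=W_i$. Each $a_iW_j$ has negative
weight under rotation of $W_2$, so it is orthogonal to $\mathcal P_1$. Euler's
identity gives $\sum_i\ol W_ia_i=2g$ and
$\sum_i\ol W_i\,\p_{\bar\alpha}a_i=a_\alpha$. Hence \eqref{curv} becomes
\[
 \sum_{i,j}R_{i\bar j}(W_j,W_i)
 =\int_{\C^2}\big(|a_1|^2+|a_2|^2-4|g|^2+\eps|W|^4\big)e^{-|W|^2}|dW|^2 .
\]
In the variables $\rho=|W|^2$ and $t=|W_1|^2/\rho$, the measure is
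$\rho e^{-\rho}d\rho\,dt$ on $(0,\infty)\times(0,1)$, and
\[
 |a_1|^2+|a_2|^2=\rho^2t^2(1-t)^2(4+5t),\qquad |g|^2=\rho^3t^2(1-t)^3 .
\]
The integral therefore equals
\[
 6\cdot\frac{13}{60}-4\cdot\frac{24}{60}+6\eps=-\frac3{10}+6\eps ,
\]
which is negative for $\eps<1/20$.

Thus the $L^2$ metric attached to a positive line bundle need not be
dual-Nakano-semipositive, even for a product family. In particular, the statement
for product families in \cite[Section 3]{W} cannot be used to complete the proof
of $(*)$. The example concerns one particular metric, so it does not disprove
$(*)$.
\end{example}

\noindent\textbf{Problem.} Let $E$ be an ample bundle on an arbitrary projective
manifold. Does $S^kE\ts\det E$ admit a dual-Nakano-positive metric for every
$k\geq1$?

\begin{thebibliography}{99}

\bibitem{B06} B. Berndtsson, \textit{Subharmonicity properties of the Bergman
kernel and some other functions associated to pseudoconvex domains}. Ann. Inst.
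Fourier \textbf{56} (2006), 1633--1662.

\bibitem{B09} B. Berndtsson, \textit{Curvature of vector bundles associated to
holomorphic fibrations}. Ann. of Math. (2) \textbf{169} (2009), 531--560.

\bibitem{Bott} R. Bott, \textit{Homogeneous vector bundles}. Ann. of Math. (2)
\textbf{66} (1957), 203--248.

\bibitem{CE} D. Cordero-Erausquin, \textit{On Berndtsson's generalization of
Pr\'ekopa's theorem}. Math. Z. \textbf{249} (2005), 401--410.

\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi and B. Maurey, \textit{The (B)
conjecture for the Gaussian measure of dilates of symmetric convex sets and
related problems}. J. Funct. Anal. \textbf{214} (2004), 410--427.

\bibitem{D} J.-P. Demailly, \textit{Complex analytic and differential geometry}.
Online book.

\bibitem{DS} J.-P. Demailly and H. Skoda, \textit{Relations entre les notions de
positivit\'e de P.A. Griffiths et de S. Nakano}. Lecture Notes in Math.
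\textbf{822}, Springer, 1980, 304--309.

\bibitem{DNWZ} F. Deng, J. Ning, Z. Wang and X. Zhou, \textit{Positivity of
holomorphic vector bundles in terms of $L^p$-conditions of $\bar\partial$}.
arXiv:2001.01762.

\bibitem{DX} Y.-H. Du and S.-Y. Xie, \textit{Ample vector bundles without
Griffiths-semipositive metrics}. arXiv:2609.26504.

\bibitem{G} P. Griffiths, \textit{Hermitian differential geometry, Chern classes,
and positive vector bundles}. In: Global Analysis, Princeton Univ. Press, 1969.

\bibitem{Har} R. Hartshorne, \textit{Ample vector bundles}. Publ. Math. I.H.E.S.
\textbf{29} (1966), 63--94.

\bibitem{L} R. Lazarsfeld, \textit{Positivity in algebraic geometry} I, II.
Springer, 2004.

\bibitem{LSY} K. Liu, X. Sun and X. Yang, \textit{Positivity and vanishing
theorems for ample vector bundles}. arXiv:1006.1465; J. Algebraic Geom.
\textbf{22} (2013), 303--331. Statement numbers and comments above refer to the
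arXiv text.

\bibitem{LW} K. Liu and X. Wan, \textit{Stable ample vector bundles without
semipositive Kobayashi curvature}. arXiv:2609.37309.

\bibitem{M} L. Manivel, \textit{Vanishing theorems for ample vector bundles}.
Invent. Math. \textbf{127} (1997), 401--416.

\bibitem{Mou} C. Mourougane, \textit{Images directes de fibr\'es en droites
adjoints}. Publ. Res. Inst. Math. Sci. \textbf{33} (1997), 893--916.

\bibitem{T} J. F. Thomsen, \textit{Frobenius direct images of line bundles on
toric varieties}. J. Algebra \textbf{226} (2000), 865--874.

\bibitem{W} Y. Watanabe, \textit{Dual Nakano positivity and singular Nakano
positivity of direct image sheaves}. arXiv:2302.09398.

\end{thebibliography}

\end{document}
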